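# A short proof of the Gross–Stark formula for the adjoint of a weight one form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darmon, Lauder and Rotger conjectured a formula, in terms of a unit and a $p$-unit, for the value at $s=1$ of the Hida–Rankin $p$-adic $L$-function of a weight one form and its dual. It was proved by Rivero and Rotger, and again by Rivero. We deduce it from one application of Artin reciprocity and one identity of $q$-expansions. The proof uses neither Euler systems nor the Bellaïche–Dimitrov theorem. It gives the exact constant and needs no hypothesis on the residual representation.

## 1. The theorem

Let $g=\sum a_nq^n\in S_1(N,\chi)$ be a newform and $g^*$ the conjugate newform. Let $\rho:G_{\mathbb Q}\to \mathrm{GL}_2(L)$ be the Artin representation of $g$, where $L$ is a sufficiently large number field. Let $\mathrm{ad}^0$ be the space of trace zero matrices with the conjugation action, and let $H$ be the field it cuts out.

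Fix a prime $p\nmid N$ and an embedding $\bar{\mathbb Q}\subset\bar{\mathbb Q}_p$. This determines a prime $\mathfrak p$ of $H$ and a decomposition group $D\subset G_{\mathbb Q}$. Choose an arithmetic Frobenius $\phi\in D$. Let $\alpha,\beta$ be the eigenvalues of $\rho(\phi)$, and put $g_\alpha=g(q)-\beta g(q^p)$, so that $U_pg_\alpha=\alpha g_\alpha$. We assume throughout:

* **(A)** $\alpha\ne\beta$.
* **(B)** $\rho$ is not induced from a character of a real quadratic field in which $p$ splits.

Choose a basis in which $\rho(\phi)=\mathrm{diag}(\beta,\alpha)$. An element of
$$P=(\mathcal O_H[1/p]^\times\otimes \mathrm{ad}^0)^{G_{\mathbb Q}}$$
is a matrix
$$w=\begin{pmatrix}w_1&w_+\\ w_-&-w_1\end{pmatrix}$$
with entries in $\mathcal O_H[1/p]^\times\otimes L$, written additively. Invariance under $\phi$ gives
$$\phi w_1=w_1,\qquad \phi w_-=(\beta/\alpha)\,w_-. \tag{1}$$
The entry $w_-$ is the component called $w_{\alpha\otimes\bar\beta}$ in [RR] and [Ri].

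Let $\log$ and $\operatorname{ord}$ be the $p$-adic logarithm and valuation at $\mathfrak p$, extended $L$-linearly, with $\log p=0$ and $\operatorname{ord}p=1$. By Dirichlet's unit theorem, $P$ has a basis $u,v$ with
$$u\in(\mathcal O_H^\times\otimes\mathrm{ad}^0)^{G_{\mathbb Q}},\qquad \operatorname{ord}v_1=1 .$$
These are the elements $u,v$ of [RR] and [Ri]. Dividing by $p^{\mathbb Z}$, as is done there, does not change $P$, because $\mathrm{ad}^0$ has no invariants. Put
$$\mathscr L=\frac{\log u_-\,\log v_1-\log v_-\,\log u_1}{\log u_-}.$$

**Theorem.** *Assume (A) and (B). Then $\log u_-\neq0$, the Hida–Rankin $p$-adic $L$-function (normalised as in §2) has no pole at $g_\alpha$, and*
$$L_p^{g_\alpha}(g,g^*,1)=\frac{1-p^{-1}}{2N^2}\;\mathscr L .$$

### Previous results

The equality modulo $L^\times$ was conjectured in [DLR1]. It is Theorem A of [RR] and Theorem 1.1 of [Ri]. Both papers assume (B), that $\rho$ is irreducible modulo $p$, and that $\alpha\not\equiv\beta$ modulo $p$. These are the two proofs I know of.

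The proof of Rivero and Rotger [RR] has three parts.

1. The theorem of Bellaïche and Dimitrov [BD] shows that the eigencurve is étale over weight space at $g_\alpha$.
2. Hida's improved $p$-adic $L$-function, through the work of Dasgupta [Da], relates the $L$-value to the derivative of the $U_p$-eigenvalue.
3. That derivative is computed by Galois deformation theory, using the tangent space calculations of [BD] and adapting [DLR2].

Rivero [Ri] replaces part 3 by an argument with Beilinson–Flach classes, the explicit reciprocity law of [KLZ], and derivatives of Coleman maps. As written, this argument also assumes that the $\mathcal L$-invariant is nonzero [Ri, §4.1]. The corresponding algebraic $\mathcal L$-invariants are studied in [RRV] and [DM].

### What is new

We replace parts 1 and 3 together by a single linear relation, (6) below, in the cotangent space of the Hecke algebra. Evaluating it at $u$ and at $v$ proves étaleness and computes the derivative at the same time. We introduce no deformation ring, compute the dimension of no cohomology group, and do not separate dihedral from exotic forms. Part 2 is proved directly in a few lines.

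The statement is also sharper. The constant is exact, the two hypotheses modulo $p$ are replaced by (A), and $\mathscr L$ is allowed to vanish.

Several ideas are borrowed.

* Differentiating a Hida family to compute an $\mathcal L$-invariant is due to Greenberg and Stevens [GS].
* Multiplying by an Eisenstein family that degenerates to a constant, and testing a cocycle against a $p$-unit, are both used in [DDP].
* Class field theory and the Baker–Brumer theorem are also the tools of [BD] and [DLR2]. Lemma 1 appears in [DLR2], with a proof by cases.
* Identity (8) is Hida's improved factorisation, read on $q$-expansions. A first-order version is noted in [Ri, §5.1], as a reinterpretation of the theorem.

No result of these papers is assumed below.

## 2. Background and the definition of the $L$-value

Let $E/\mathbb Q_p$ be a finite extension containing $L$ and $H_{\mathfrak p}$. Put
$$R=E[[x]],\qquad \langle a\rangle^x=\exp(x\log a).$$
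The variable $x$ is the weight minus one. Embed $\Lambda=\mathcal O_E[[1+2p\mathbb Z_p]]$ in $R$ by $[a]\mapsto\langle a\rangle^x$. Put $X=\langle 1+2p\rangle^x-1\in\Lambda$. This is $x$ times a unit of $R$. Write $\omega$ and $\varepsilon$ for the Teichmüller and cyclotomic characters.

Let $\mathbf S\subset\Lambda[[q]]$ be the module of $\Lambda$-adic cusp forms of tame level $N$ and character $\chi$. Thus $F\in\mathbf S$ if, for some $r$, its value at $x=m$ lies in $S_{1+m}(Np^r,\chi\omega^{-m})$ for all large integers $m$.

Besides class field theory, we use four classical facts.

**(F1) Hida theory** ([Hi86], [Wi], [Hi93, Ch. 7]). The operator $e=\lim U_p^{n!}$ projects $\mathbf S$ onto a finite free $\Lambda$-module. The $\Lambda$-algebra $\mathbf h\subset\mathrm{End}(e\mathbf S)$ generated by $U_p$ and the $T_\ell$ for $\ell\nmid Np$ is reduced. Some Hida family $\mathbf g$ passes through $g_\alpha$.

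There is a two-dimensional representation of $G_{\mathbb Q}$ over $\mathbf h\otimes\operatorname{Frac}\Lambda$, unramified outside $Np$, with the following properties. Its trace is a continuous map to $\mathbf h$ sending $\mathrm{Fr}_\ell$ to $T_\ell$. Its determinant is $\chi\langle\varepsilon\rangle^x$. Its restriction to $D$ has an unramified quotient of rank one on which $\phi$ acts by $U_p$.

**(F2) Pseudocharacters** ([Ny], [Ro]). A pseudocharacter over a complete local ring that lifts the trace of an absolutely irreducible representation over the residue field is the trace of a lift of that representation.

**(F3) The Eisenstein family** ([Se], [Hi93, Ch. 7]). Put
$$\mathcal G=\zeta_p(1-x)+2\sum_{d,d'\ge1,\ p\nmid d'}\frac{\langle d'\rangle^x}{d'}\,q^{dd'} .$$
Then $X\mathcal G$ is a $\Lambda$-adic modular form of weight $x$ and tame level one. Since $\zeta_p$ has residue $1-p^{-1}$ at $1$,
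$$(x\mathcal G)|_{x=0}=-(1-p^{-1}). \tag{2}$$

**(F4) The Baker–Brumer theorem** ([Br]). The map $\log:\mathcal O_H^\times\otimes L\to E$ is injective.

### The $L$-value

Let $1_{\mathbf g}$ be the idempotent belonging to $\mathbf g$ in $\mathbf h\otimes_\Lambda\overline{\operatorname{Frac}R}$. Hida's functional, "the coefficient of $\mathbf g$", is
$$\lambda_{\mathbf g}(F)=a_1(1_{\mathbf g}\,eF).$$
A priori it may have a pole at $x=0$. On forms of tame level $\Gamma_1(N)$, one first projects to the character of $\mathbf g$.

Let $\mathbf g^*$ be the conjugate family, which passes through $g^*_{1/\beta}$. Let $\zeta$ be a primitive $N$-th root of unity. Hida's function [Hi88], in the normalisation of [Lo, §§2.2 and 4] (see also [LLZ, §5]), is defined at weights $(k_1,k_2,s)$ by
$$N^{k_1+k_2-2s-2}\,\lambda_{\mathbf g^*}\Big(\mathbf g^*_{k_2}\cdot\sum_{p\nmid dd'}d^{\,s-k_2}\,d'^{\,k_1-s-1}\big(\zeta^d+(-1)^{k_1-k_2}\zeta^{-d}\big)q^{dd'}\Big).$$
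Here $\lambda_{\mathbf g^*}$ is taken in weight $k_1$, and it is the only possible source of poles. The function $L_p^{g_\alpha}(g,g^*,s)$ is the specialisation at the given weight one points.

Set $k_2=s=1$ and $k_1=1+x$. The diamond operators permute the choices of $\zeta$ transitively, so projecting to the character of $g^*$ averages the Eisenstein series over $\zeta$. Ramanujan's formula gives
$$\sum_{\zeta\ \mathrm{primitive}}\zeta^d=\sum_{t\mid(d,N)}\mu(N/t)\,t.$$
Hence the average is $(1-V)\mathcal F$, where $V$ is the operator $q\mapsto q^p$ and
$$\mathcal F=\sum_{t\mid N}m_t\,\mathcal G(q^t),\qquad m_t=\frac{\mu(N/t)\,t}{\varphi(N)},\qquad\sum_{t\mid N}m_t=1 .$$
So the definition reads
$$L_p^{g_\alpha}(g,g^*,1)=N^{-2}\,\lambda_{\mathbf g^*}\big(g^*_{1/\beta}\cdot(1-V)\mathcal F\big)\big|_{x=0}. \tag{3}$$

## 3. Two lemmas

**Lemma 1.** $\log u_-\ne0$.

*Proof.* By (F4) it suffices to show that $u_-\neq0$. Let $W\subset\mathrm{ad}^0$ be the smallest subspace with $u\in\mathcal O_H^\times\otimes W$. It is nonzero and $G_{\mathbb Q}$-stable. Suppose that $u_-=0$, so that $W$ consists of upper triangular matrices.

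The nilpotent elements of $W$ form a stable set. If this set were nonzero, its common kernel would be a stable line, contradicting the irreducibility of $\rho$. So $W$ is a $\phi$-stable line that is not nilpotent. By (A), it is spanned by $J=\mathrm{diag}(1,-1)$.

Therefore $G_{\mathbb Q}$ permutes the two eigenlines of $J$, and $\rho$ is induced from a character of a quadratic field $K\subset H$. Since $\rho(D)$ is diagonal, $p$ splits in $K$. Since $u=u_1\otimes J$, the nonzero element $u_1$ is fixed by $G_K$. So $\mathcal O_K^\times$ is infinite and $K$ is real. This contradicts (B). ∎

The ring $\mathbf h\otimes_\Lambda R$ is finite and free over $R$, so it is a product of complete local rings. Let $(\mathbb T,\mathfrak m)$ be the factor belonging to the eigenvalues of $g_\alpha$. Its residue field is $E$, and $\mathfrak m$ is generated by $x$, $U_p-\alpha$ and the $T_\ell-a_\ell$. By (F1), $\mathbb T[1/x]$ is a product of fields, and it contains $\mathbb T$.

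The next lemma is standard.

**Lemma 2.** *There is a lift $\tilde\rho:G_{\mathbb Q}\to\mathrm{GL}_2(\mathbb T)$ of $\rho$, continuous modulo $\mathfrak m^2$, with $\operatorname{tr}\tilde\rho(\mathrm{Fr}_\ell)=T_\ell$ and $\det\tilde\rho=\chi\langle\varepsilon\rangle^x$. On $D$ it is upper triangular, and its lower right entry is the unramified character $\phi\mapsto U_p$.*

*Proof.* Apply (F2) to the trace in (F1) to obtain $\tilde\rho$. By Burnside's theorem and Nakayama's lemma, its image spans $M_2(\mathbb T)$. Its entries are therefore linear combinations of translates of the trace, which gives continuity. For the same reason, $\tilde\rho$ is absolutely irreducible over each field factor of $\mathbb T[1/x]$, and so is isomorphic there to the representation in (F1).

By (A) and Hensel's lemma, we may take $\tilde\rho(\phi)$ diagonal. Now $U_p$ is a root of its characteristic polynomial and $U_p\equiv\alpha\pmod{\mathfrak m}$, so $U_p$ is the second diagonal entry. Over each field factor, the kernel of the unramified quotient is the eigenline for the other eigenvalue, which is the first coordinate axis. The assertions thus hold over each field factor, and hence over $\mathbb T$. ∎

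## 4. The reciprocity relation

**Proposition 3.** *We have $\mathbb T=R$, and in this ring*
$$U_p\equiv\alpha\big(1-\tfrac12\mathscr L\,x\big)\pmod{x^2}.$$

*Proof.* Put $\Omega=\mathfrak m/\mathfrak m^2$, so that $\mathbb T/\mathfrak m^2=E\oplus\Omega$. Write $x\in\Omega$ for the class of $x$, and $A\in\Omega$ for the class of $U_p/\alpha-1$. Write
$$\tilde\rho\equiv(1+c)\rho\pmod{\mathfrak m^2}.$$
Then $c:G_{\mathbb Q}\to M_2(\Omega)$ is a cocycle for the conjugation action, and its restriction to $G_H$ is a homomorphism.

For each place $\mathfrak q$ of $H$, let $c_{\mathfrak q}:H_{\mathfrak q}^\times\to M_2(\Omega)$ be the composite of $c$ with the local Artin map. We normalise the latter to send uniformisers to arithmetic Frobenius elements. Since $M_2(\Omega)$ is a $p$-adic vector space, $c_{\mathfrak q}$ vanishes for infinite $\mathfrak q$, and it vanishes on units for finite $\mathfrak q\nmid p$. The cocycle relation gives
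$$c_{\sigma\mathfrak p}(\sigma a)=\rho(\sigma)\,c_{\mathfrak p}(a)\,\rho(\sigma)^{-1}\qquad(\sigma\in G_{\mathbb Q},\ a\in H_{\mathfrak p}^\times). \tag{4}$$

**Step 1: the shape of $c_{\mathfrak p}$.** Let $f$ be the degree of the unramified extension $H_{\mathfrak p}/\mathbb Q_p$. We claim that, for some $C\in\Omega$,
$$c_{\mathfrak p}(a)=\sum_{j=0}^{f-1}\begin{pmatrix}-x\log\phi^ja-A\operatorname{ord}a&\ C\,(\alpha/\beta)^j\log\phi^ja\\[2pt]0&A\operatorname{ord}a\end{pmatrix}. \tag{5}$$

The bottom row is given by Lemma 2. The trace of $c$ is $x\log\varepsilon$, and $\log\varepsilon$ corresponds under the Artin map to $-\log\circ N_{H_{\mathfrak p}/\mathbb Q_p}$. This gives the upper left entry.

The upper right entry $b$, like any continuous homomorphism $H_{\mathfrak p}^\times\to\Omega$, is uniquely a combination of $\operatorname{ord}$ and the $\log\circ\,\phi^j$ with coefficients in $\Omega$. By (4), we have $b\circ\phi=(\beta/\alpha)\,b$. Since $\alpha\ne\beta$, the coefficient of $\operatorname{ord}$ is zero, and the other coefficients are as claimed.

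**Step 2: $x$, $A$ and $C$ span $\Omega$.** Let $\Omega'$ be the quotient of $\Omega$ by their span, and let $c'$ be the image of $c$ in $M_2(\Omega')$. By (4) and (5), the homomorphism $c'|_{G_H}$ is unramified above $p$, hence everywhere. The class group of $H$ is finite, so $c'|_{G_H}=0$.

Thus $c'$ is a cocycle of the finite group $\mathrm{Gal}(H/\mathbb Q)$, and so is a coboundary: $c'=M-\rho M\rho^{-1}$ for some $M$. It follows that the image of $T_\ell-a_\ell$ in $\Omega'$, which is $\operatorname{tr}(c'\rho)(\mathrm{Fr}_\ell)$, is zero. All the generators of $\mathfrak m$ now vanish in $\Omega'$, so $\Omega'=0$.

**Step 3: reciprocity.** For $w=\sum_i y_i\otimes M_i\in P$ and $\mathfrak q\mid p$, put
$$[w]_{\mathfrak q}=\sum_i\operatorname{tr}\big(c_{\mathfrak q}(y_i)M_i\big)\in\Omega .$$
The $y_i$ are $p$-units, so Artin reciprocity gives $\sum_{\mathfrak q\mid p}[w]_{\mathfrak q}=0$. By (4) and the invariance of $w$, the terms of this sum are all equal. Hence $[w]_{\mathfrak p}=0$. Substituting (5), using (1), and dividing by $f$, we obtain
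$$\boxed{\,C\log w_-=x\log w_1+2A\operatorname{ord}w_1\quad\text{for all }w\in P.\,} \tag{6}$$

Take $w=u$ and then $w=v$. By Lemma 1,
$$C=\frac{\log u_1}{\log u_-}\,x,\qquad 2A=C\log v_--x\log v_1=-\mathscr L\,x. \tag{7}$$
Step 2 now shows that $x$ spans $\Omega$. By Nakayama's lemma $\mathfrak m=x\mathbb T$, so $\mathbb T/x\mathbb T=E$. Since $\mathbb T$ is finite and free over $R$, it equals $R$. The second equation in (7) is the asserted congruence. ∎

## 5. Proof of the theorem

By Proposition 3, exactly one family $\mathbf g$ passes through $g_\alpha$, and $1_{\mathbf g}$ is the idempotent of the factor $\mathbb T$ of $\mathbf h\otimes_\Lambda R$. Therefore $\lambda=\lambda_{\mathbf g}$ maps $\mathbf S$ into $R$. That is, it has no pole at $x=0$.

Let $\mathbf a\in R$ be the image of $U_p$. The functional $\lambda$ has two properties.

* **(i)** $\lambda(U_pF)=\mathbf a\,\lambda(F)$.
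* **(ii)** If $F\in\mathbf S$ and $F|_{x=0}=\kappa g_\alpha$ with $\kappa\in E$, then $\lambda(F)|_{x=0}=\kappa$.

Property (i) is immediate. Property (ii) holds because specialisation at $x=0$ commutes with the Hecke operators, and both $e$ and $1_{\mathbf g}$ fix $g_\alpha$.

Extend $\lambda$ linearly to $\mathbf S[1/X]$. By (F3), this module contains $g_\alpha\mathcal F$ and $g_\alpha\cdot V\mathcal F$. On $q$-expansions,
$$U_p(g_\alpha\cdot V\mathcal F)=(U_pg_\alpha)\cdot\mathcal F=\alpha\,g_\alpha\mathcal F .$$
By (i), we get $\lambda(g_\alpha\cdot V\mathcal F)=(\alpha/\mathbf a)\,\lambda(g_\alpha\mathcal F)$. Hence
$$\lambda\big(g_\alpha\cdot(1-V)\mathcal F\big)=\frac{1-\alpha/\mathbf a}{x}\cdot x\,\lambda(g_\alpha\mathcal F). \tag{8}$$

At $x=0$ the first factor on the right is $-\mathscr L/2$, by Proposition 3. The second factor is $(x/X)\,\lambda(g_\alpha\cdot X\mathcal F)$. By (2), (ii) and $\sum m_t=1$, its value at $x=0$ is $-(1-p^{-1})$. Thus
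$$\lambda_{\mathbf g}\big(g_\alpha\cdot(1-V)\mathcal F\big)\big|_{x=0}=\tfrac12(1-p^{-1})\,\mathscr L. \tag{9}$$

Finally, replace $(g,\alpha,\beta)$ by $(g^*,1/\beta,1/\alpha)$. This replaces $\rho$ by $\rho\otimes\chi^{-1}$, which sends $\phi$ to $\mathrm{diag}(1/\alpha,1/\beta)$ in the same basis. Hypotheses (A) and (B) still hold, and $\mathrm{ad}^0$, $u$, $v$ and $\mathscr L$ are unchanged. So $\lambda_{\mathbf g^*}$ has no pole at $x=0$, and (9) holds for $g^*_{1/\beta}$ with the same right-hand side. By (3),
$$L_p^{g_\alpha}(g,g^*,1)=\frac{1-p^{-1}}{2N^2}\,\mathscr L. \qquad ∎$$

**Remark.** The proof of (9) used only that $\sum m_t=1$, so it also applies to $\mathcal F=\mathcal G$. In that case $(1-V)\mathcal G|_{x=0}=2E_0^{[p]}$, where $E_0^{[p]}=\sum_{p\nmid n}\sigma_{-1}(n)q^n$. The coefficient of $g_\alpha$ in $e(g_\alpha E_0^{[p]})$ is the iterated integral $I_p(g)$ of [RR]. We therefore also obtain the conjecture in that form:
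$$I_p(g)=\tfrac14(1-p^{-1})\,\mathscr L .$$
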